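# Maximal violation of Quasi-Bell inequalities on two qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasi-Bell inequalities constrain hidden variable models through products of noncommuting observables, which are quantized by symmetrization. The largest quantum to classical violation reported for them on two qubits is $\frac32$. We show that the violation is unbounded, and find its exact leading-order growth. With $n$ observables per qubit, inequalities built from odd products, as the original ones are, have maximal violation $(1+o(1))\,n\ln n/4\pi$, reached by the singlet. Without the parity restriction the maximum is $(1+o(1))\,n\ln n/2\pi$ for every state. Four observables already give $\frac{137}{81}$. Since separable states also produce large violations, we then consider only inequalities that no separable state violates for any choice of spin directions. The supremum of their violation by a state is exactly one plus twice its robustness of entanglement. This equals $3$ for the singlet, and extends the range of violating Werner states from $z>\frac23$ to the whole entangled range $z>\frac13$.

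PACS numbers: 03.65.Ud, 03.67.Mn.

## I. Introduction

Bell's theorem shows that the correlations of an entangled pair cannot in general be explained by values fixed locally before measurement [1]. A common measure of the discrepancy is the factor by which a quantum expectation value exceeds the classical bound of a Bell inequality. For two qubits in the singlet state, the inequality of Clauser, Horne, Shimony and Holt gives $\sqrt2$ [2]. The best factor over all correlation inequalities is the Grothendieck constant $K_G(3)$ [3]. Recent bounds of Pokutta, reported in Ref. [4], confine it to $1.4443<K_G(3)<1.4453$.

A hidden variable model also assigns a value to a product of several spin components of one qubit. Gamel and Fleming [5] admitted such products into Bell inequalities, quantized each as the average over all operator orderings, and named the outcome Quasi-Bell inequalities. With three observables per qubit they obtained a violation of $\frac32$. Their extension to as many as eleven observables, optimized numerically, did no better, and its optimal directions were coplanar. This left open whether $\frac32$ is the largest possible value, and whether the third spatial dimension is of any use. We know of no larger value in the literature.

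Symmetrization itself has a long history [6,7]. The continuous joint distribution that it assigns to noncommuting spin components is known to be more singular than a measure [8–10], and discrete approximations to it have been studied [11]. For bivalent observables, recent work finds state-independent violations of a classical inequality on one qubit [12], and relates negativity to incompatibility [13]. These results suggest that large violations may exist, but do not give their size.

In this work we optimize over all Quasi-Bell inequalities, with two main results. The first, Eq. (24), is the asymptotic maximal violation for each two-qubit state. It is of order $n\ln n$ for $n$ observables per qubit, and we find the constant. Coplanar directions give only $O(n^{2/3})$.

The second result, Eq. (34), concerns inequalities that, like ordinary Bell inequalities, hold for all separable states and all spin directions. Every entangled two-qubit state violates one of them, and the optimal violation is fixed by the robustness of entanglement [14]. The duality between robustness and entanglement witnesses is standard [15]. The new step is to turn a witness into a tight Quasi-Bell inequality that remains valid for separable states when the directions are changed arbitrarily. Buscemi's games with quantum inputs [16] also detect all entangled states, through a different modification of the Bell scenario.

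The first part of the paper treats a single qubit. Section II writes symmetrization as a weighted classical average, and Sec. III estimates the weight. The second part constructs the inequalities, for four observables in Sec. IV, for $n$ observables in Sec. V, and subject to the condition on separable states in Sec. VI. Section VII applies them to Werner states, and Sec. VIII discusses their meaning and limitations.

As in Ref. [5], observables are indexed from $0$ and $\vec\sigma$ is the vector of Pauli matrices. A two-qubit state $\rho$ has Bloch vectors $\vec u,\vec v$ and correlation matrix $R_{jk}=\operatorname{Tr}[\rho\,\sigma_j\otimes\sigma_k]$. We write $\|\cdot\|$ for the operator norm, so that $\|R\|\le1$. Integrals over the unit sphere use the uniform probability measure, primes mark Bob's quantities, and $\operatorname{sgn}0=0$.

## II. Symmetrization

### A. Inequalities and violations

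Alice has classical values $a=(a_0,\dots,a_{n-1})\in\{1,-1\}^n$, associated with unit vectors $\hat a_i$. Bob likewise has $b$ and $\hat b_i$. The symmetrized product of $k$ spin operators is

$$
S(\vec x_1,\dots,\vec x_k)=\frac1{k!}\sum_{\text{orderings}}(\vec x_{j_1}\cdot\vec\sigma)\cdots(\vec x_{j_k}\cdot\vec\sigma).\tag{1}
$$

It is symmetric and multilinear, with norm at most $\prod_j|\vec x_j|$.

Any real function $\phi(a)$ is uniquely a polynomial in which no variable is squared. Its quantization $\mathcal S[\phi]$ replaces each monomial $a_{i_1}\cdots a_{i_k}$ by $S(\hat a_{i_1},\dots,\hat a_{i_k})$, and $1$ by $I$. For functions of both parties we set $\mathcal S[\phi(a)\phi'(b)]=\mathcal S[\phi]\otimes\mathcal S[\phi']$ and extend linearly.

Each nonzero real function $F(a,b)$ gives a Quasi-Bell inequality with a tight classical bound,

$$
|\langle F\rangle|\le\|F\|_\infty\equiv\max_{a,b}|F(a,b)|.\tag{2}
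$$

Its *violation* is the ratio $|\operatorname{Tr}\rho\,\mathcal S[F]|/\|F\|_\infty$. Let $V_n(\rho)$ be the supremum of this ratio over all $F$ and all directions. Directions may repeat, as in Ref. [5]. By continuity, requiring them to be distinct would not change the supremum.

We call $F$ *odd* if $F(-a,b)=F(a,-b)=-F(a,b)$, so that each term has an odd number of factors from each party. All the inequalities constructed in Ref. [5] are odd. We write $V_n^{\rm odd}(\rho)$ for the supremum over odd $F$.

### B. Integral representation

Our starting point is the identity

$$
S(\vec x_1,\dots,\vec x_k)=\int\prod_{j=1}^k(\vec x_j\cdot\omega)\,\big[(k+1)I+(k+2)\,\omega\cdot\vec\sigma\big]\,d\omega.\tag{3}
$$

This is a form of the known Weyl calculus of the Pauli matrices [8–10], and it is quickly checked. Both sides are symmetric and multilinear, so by polarization we may take every $\vec x_j$ equal to one unit vector $\hat e$. The variable $\hat e\cdot\omega$ is uniform on $[-1,1]$. Both sides therefore equal $I$ for even $k$, and $\hat e\cdot\vec\sigma$ for odd $k$.

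We now introduce an auxiliary classical ensemble. Draw $\omega$ uniformly from the sphere, put $t_i=\hat a_i\cdot\omega$, and draw $a$ with probability $p_\omega(a)=\prod_i\frac12(1+a_it_i)$. Averages in this ensemble are written $\mathbb E$. For almost every $\omega$ we may define

$$
Z=\frac{d}{d\lambda}\ln p_{\lambda\omega}(a)\Big|_{\lambda=1}=\sum_iX_i,\qquad X_i=\frac{a_it_i}{1+a_it_i}=\frac{t_i(a_i-t_i)}{1-t_i^2}.\tag{4}
$$

The mean of $a_{i_1}\cdots a_{i_k}$ under $p_{\lambda\omega}$ is $\lambda^kt_{i_1}\cdots t_{i_k}$. Differentiating shows that inserting $Z$ into the average supplies the factor $k$ in (3). Hence

$$
\mathcal S[\phi]=\mathbb E[\phi(a)\,\Omega],\qquad\Omega=Z(I+\omega\cdot\vec\sigma)+(I+2\,\omega\cdot\vec\sigma).\tag{5}
$$

The two bracketed operators have norms $2$ and $3$. With an independent ensemble for Bob, $\mathcal S[F]=\mathbb E[F\,\Omega\otimes\Omega']$.

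The map $(a,\omega)\mapsto(-a,-\omega)$ preserves both the ensemble and $Z$. Thus only the identity terms of $\Omega$ contribute for an even function, and only the Pauli terms for an odd one:

$$
\mathcal S[\phi]=\mathbb E[\phi\,(1+Z)]\,I\qquad(\phi\text{ even}),\tag{6}
$$

$$
\operatorname{Tr}\rho\,\mathcal S[F]=\mathbb E\big[F\,(2+Z)(2+Z')\,\omega^TR\,\omega'\big]\qquad(F\text{ odd}).\tag{7}
$$

## III. Many observables on one qubit

By (5), a large violation needs a large $Z$ whose sign can be inferred from $a$ alone. We examine these two requirements in turn.

### A. Arbitrary directions

Given $\omega$, the $X_i$ are independent with mean zero, and

$$
\mathbb E\big[|X_i|\,\big|\,\omega\big]=|t_i|,\qquad\mathbb E[X_i^2\,|\,\omega]=\frac{t_i^2}{1-t_i^2},\qquad|X_i|\le\frac1{1-|t_i|}.\tag{8}
$$

The variance is not integrable over $\omega$, so we truncate at $\tau=n^{-1/2}$. Write $Z=Z_1+Z_2$, where $Z_1$ collects the terms with $|t_i|\le1-\tau$. Each $|t_i|$ is uniform on $[0,1]$, so $\mathbb E|Z_2|\le n\tau=\sqrt n$. The conditional variance $\Lambda(\omega)$ of $Z_1$ obeys

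$$
\int\Lambda\,d\omega=n\int_0^{1-\tau}\frac{t^2\,dt}{1-t^2}=n\Big[\frac12\ln\frac{2-\tau}{\tau}-(1-\tau)\Big]\le\frac{n\ln n}4.\tag{9}
$$

We use the following form of the central limit theorem (Ref. [17], Theorem 1.1). For independent centered variables with total variance $\Lambda>0$, the $L^1$ distance between the distribution function of their standardized sum and the standard normal one is at most $\Lambda^{-3/2}\sum_i\mathbb E|X_i|^3$. This distance bounds the difference between the mean absolute values. Each term of $Z_1$ has modulus at most $\sqrt n$, so the conditional mean of $|Z_1|$ is within $\sqrt n$ of $\sqrt{2\Lambda/\pi}$.

Define

$$
h(\omega)=\mathbb E\big[|Z|\,\big|\,\omega\big],\qquad g_0(\omega)=\sqrt{\frac{2\Lambda(\omega)}\pi},\qquad\beta_n=\sqrt{\frac{n\ln n}{2\pi}}.\tag{10}
$$

The function $h$ is even. We have shown that, for every choice of directions,

$$
\int|h-g_0|\,d\omega\le2\sqrt n,\qquad\int g_0^2\,d\omega\le\beta_n^2,\qquad\mathbb E|Z|\le\beta_n+2\sqrt n.\tag{11}
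$$

### B. Random directions

Fix a smooth, even, strictly positive probability density $\mu$ on the sphere, and draw the directions independently from it. Whenever the directions are random, $\mathbb E$ also averages over them, and $\bar h$ denotes the average of $h$.

For large $n$, we spend the first $m=\lceil n/\sqrt{\ln n}\,\rceil$ observables on an estimate $\tilde\omega$ of $\omega$:

$$
\tilde\omega=\frac{\vec\eta}{|\vec\eta|},\qquad\vec\eta=\frac1m\,\Gamma^{-1}\sum_{i<m}a_i\hat a_i,\qquad\Gamma=\int\mu(\hat a)\,\hat a\hat a^T\,d\hat a.\tag{12}
$$

For almost all directions, $\vec\eta\neq0$ for every $a$. The remaining observables provide an estimate of $Z$:

$$
T=\sum_{i\ge m}c(\tilde t_i)(a_i-\tilde t_i),\qquad\tilde t_i=\hat a_i\cdot\tilde\omega,\qquad c(t)=\frac t{\max(1-t^2,\tau)}.\tag{13}
$$

Once the directions are fixed, $\tilde\omega$ is an odd function of $a$ and $T$ is an even one. Neither involves $\omega$. With $\delta$ the angle between $\tilde\omega$ and $\omega$, the Appendix proves

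$$
\mathbb E\big[|Z|\,\delta\big]=O(\sqrt n),\tag{14}
$$

$$
\int\big|\bar h-\beta_n\sqrt\mu\,\big|\,d\omega=O(\sqrt n),\tag{15}
$$

$$
\mathbb E|Z-T|=O\big(\sqrt n\,(\ln n)^{1/4}\big).\tag{16}
$$

The implied constants depend only on $\mu$, and all three errors are $o(\beta_n)$.

## IV. Quasi-Bell inequalities: four observables

Before taking $n$ large, we show that one additional observable per qubit is enough to pass $\frac32$. For $n=4$, let $\Pi_a=a_0a_1a_2a_3$ and $\Pi_b=b_0b_1b_2b_3$, and define

$$
\Sigma=\Big(\sum_ia_i\Big)\Big(\sum_jb_j\Big),\qquad P=4\sum_ia_ib_i-\Sigma.
$$

Consider the odd expression

$$
F_4=\frac P8-\frac P{64}(1+\Pi_a)(1+\Pi_b)-\frac\Sigma{32}(1-\Pi_a)(1-\Pi_b).\tag{17}
$$

If either party's four values are all equal, then $P=0$ and $F_4=0$. Otherwise a party with $\Pi=1$ has two values of each sign, and three cases remain.

- If $\Pi_a=\Pi_b=1$, then $\Sigma=0$ and $F_4=\frac14\sum_ia_ib_i\in\{0,\pm1\}$.
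- If $\Pi_a\ne\Pi_b$, then $\Sigma=0$ and $F_4=\frac12\sum_ia_ib_i=\pm1$.
- If $\Pi_a=\Pi_b=-1$, oddness lets us assume that each party has a single $-1$. Then $\Sigma=4$ and $F_4=\frac12\sum_ia_ib_i-1=\pm1$.

The classical bound is therefore $|\langle F_4\rangle|\le1$.

Now point the $\hat a_i$ at the vertices of a regular tetrahedron, so that $\sum_i\hat a_i=0$ and $\hat a_i\cdot\hat a_j=-\frac13$ for $i\ne j$. Set $\hat b_i=-\hat a_i$. For distinct $i,j,k,l$, the triple product formula [5,7] gives

$$
\mathcal S[\Pi_aa_l]=\mathcal S[a_ia_ja_k]=\tfrac13\big[(\hat a_j\cdot\hat a_k)\hat a_i+(\hat a_k\cdot\hat a_i)\hat a_j+(\hat a_i\cdot\hat a_j)\hat a_k\big]\cdot\vec\sigma=\tfrac19\,\hat a_l\cdot\vec\sigma,
$$

and likewise for Bob. Each factor $\Pi_a$ or $\Pi_b$ in (17) thus becomes the number $\frac19$. The singlet $\psi$ has $R=-I$, which gives $\langle\Sigma\rangle_\psi=0$ and $\langle P\rangle_\psi=16$. Therefore

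$$
\langle F_4\rangle_\psi=2-\frac14\Big(\frac{10}9\Big)^2=\frac{137}{81}\approx1.691.\tag{18}
$$

## V. Quasi-Bell inequalities: $n$ observables

### A. Upper bounds

Let $\|F\|_\infty=1$ and let the directions be arbitrary. The coefficient of $ZZ'$ in $\operatorname{Tr}[\rho\,\Omega\otimes\Omega']$ is

$$
Q=1+\vec u\cdot\omega+\vec v\cdot\omega'+\omega^TR\,\omega'.
$$

It is nonnegative, being the expectation value of a positive operator. Equation (5) then gives

$$
|\operatorname{Tr}\rho\,\mathcal S[F]|\le\iint h(\omega)h'(\omega')\,Q\,d\omega\,d\omega'+6\,\mathbb E|Z|+6\,\mathbb E|Z'|+9.
$$

Since $h$ and $h'$ are even, only the constant term of $Q$ survives the integration. By (11),

$$
V_n(\rho)\le(\beta_n+2\sqrt n+6)^2.\tag{19}
$$

For odd inequalities the state enters through

$$
\kappa(R)=\sup_{g,g'}\iint g(\omega)\,g'(\omega')\,|\omega^TR\,\omega'|\,d\omega\,d\omega',\tag{20}
$$

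where $g,g'$ are nonnegative functions of $L^2$ norm at most $1$. Equation (7) bounds the quantum value by $\iint(2+h)(2+h')|\omega^TR\,\omega'|$. By (11), $2+h$ differs from $g_0$ by at most $2\sqrt n+2$ in $L^1$. Since $|\omega^TR\,\omega'|\le1$, we obtain

$$
V_n^{\rm odd}(\rho)\le\kappa(R)\,\beta_n^2+4(\sqrt n+1)\beta_n+4(\sqrt n+1)^2.\tag{21}
$$

### B. Inequalities attaining the bounds

First take uniformly random directions, $\mu=1$. For any real $Z$ and $T$,

$$
|Z|-2|Z-T|\le Z\operatorname{sgn}T\le|Z|.\tag{22}
$$

By (6), $\mathcal S[\operatorname{sgn}T]$ is a multiple of $I$. By (15), (16) and (22), the average of this multiple over the directions is at least $\beta_n-O(\sqrt n(\ln n)^{1/4})$. Some choice of directions does at least as well as the average. If both parties use it, $F=\operatorname{sgn}T(a)\operatorname{sgn}T(b)$ matches (19) to leading order in every state.

For the odd case, let Alice and Bob draw their directions independently from densities $\mu$ and $\mu'$. Write $K=\omega^TR\,\omega'$ and $\tilde K=\tilde\omega^TR\,\tilde\omega'$, and choose

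$$
F(a,b)=\operatorname{sgn}T(a)\;\operatorname{sgn}T'(b)\;\operatorname{sgn}\tilde K(a,b).\tag{23}
$$

This function is odd and satisfies $|F|\le1$. Insert it in (7) and average over the directions.

By (16) and (22), $(2+Z)\operatorname{sgn}T$ differs from $|Z|$ by $O(\sqrt n(\ln n)^{1/4})$ in mean absolute value. The two parties are independent, so (11) gives

$$
\mathbb E\operatorname{Tr}\rho\,\mathcal S[F]=\mathbb E\big[|Z||Z'|\,K\operatorname{sgn}\tilde K\big]+O\big(n(\ln n)^{3/4}\big).
$$

Next, $|K-\tilde K|\le\delta+\delta'$, so $K\operatorname{sgn}\tilde K$ is within $2(\delta+\delta')$ of $|K|$. By (14), replacing it with $|K|$ costs $O(n\sqrt{\ln n})$. What remains is $\iint\bar h\,\bar h'\,|K|$, and (15) yields

$$
\mathbb E\operatorname{Tr}\rho\,\mathcal S[F]=\beta_n^2\iint\sqrt{\mu(\omega)\mu'(\omega')}\,|K|\,d\omega\,d\omega'+O\big(n(\ln n)^{3/4}\big).
$$

Again some choice of directions reaches the average.

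The double integral can be brought arbitrarily close to $\kappa(R)$. Indeed, replacing $g,g'$ in (20) by their even parts preserves the integral and does not increase their norms. Nonnegative even functions are in turn $L^2$ limits of smooth, strictly positive, even ones.

Combining these lower bounds with (19) and (21) gives our first main result. *For every two-qubit state, as $n\to\infty$,*

$$
\boxed{\;V_n(\rho)=\frac{n\ln n}{2\pi}+O\big(n(\ln n)^{3/4}\big),\qquad V_n^{\rm odd}(\rho)=\big(\kappa(R)+o(1)\big)\frac{n\ln n}{2\pi}.\;}\tag{24}
$$

It remains to evaluate $\kappa$. The integral of $|K|$ over either variable is at most $\|R\|/2$. The Cauchy–Schwarz inequality with weight $|K|$ then gives $\kappa(R)\le\|R\|/2\le\frac12$. For the singlet, $g=g'=1$ attains this value. Since (21) is uniform in the state, *the largest violation of an odd Quasi-Bell inequality on two qubits is*

$$
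\sup_\rho V_n^{\rm odd}(\rho)=\frac{n\ln n}{4\pi}+O\big(n(\ln n)^{3/4}\big).\tag{25}
$$

For a pure product state, $|K|=|\vec u\cdot\omega|\,|\vec v\cdot\omega'|$, so $\kappa=\int(\vec u\cdot\omega)^2d\omega=\frac13$. As $\kappa$ is convex, this is its maximum over separable states. Such states thus reach $(1+o(1))\,n\ln n/6\pi$, two thirds of the singlet value.

### C. Coplanar directions

Suppose each party's directions lie in a plane. Let $W(a)$ be the quantization of the indicator function of $a$. Since $\mathcal S[F]=\sum_{a,b}F(a,b)\,W(a)\otimes W'(b)$, any violation is at most $\sum_a\|W(a)\|\sum_b\|W'(b)\|$.

By (5), $W(a)=\int p_\omega(a)\,\Omega\,d\omega$. The second term of $\Omega$ contributes at most $3$ to $\sum_a\|W(a)\|$.

For the first term, let $y$ be the component of $\omega$ normal to Alice's plane, and let $s\hat e$ be its component in the plane, with $s=\sqrt{1-y^2}$. Both $p_\omega$ and $Z$ are even in $y$. We may therefore take $y$ uniform on $[0,1]$ and replace $\omega\cdot\vec\sigma$ by $s\,\hat e\cdot\vec\sigma$. We split the integral at $y_0=n^{-1/3}$.

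The average of $t_i^2/(1-t_i^2)$ over $\hat e$ is $1/y-1$. By (8), the range $y<y_0$ contributes at most $2\int_0^{y_0}\sqrt{n/y}\,dy=4n^{1/3}$.

For $y>y_0$ we use $Zp_\omega=-(s^2/y)\,\partial_yp_\omega$. The coefficients of $I$ and $\hat e\cdot\vec\sigma$ then take the form

$$
-\int_{y_0}^1N\,\partial_yp_\omega\,dy=\big(Np_\omega\big)\big|_{y_0}+\int_{y_0}^1\frac{dN}{dy}\,p_\omega\,dy,
$$

with $N=s^2/y$ and $N=s^3/y$ respectively. Both functions decrease to zero, and $\sum_ap_\omega(a)=1$. Each thus contributes at most $2N(y_0)\le2n^{1/3}$. Altogether, coplanar directions satisfy

$$
|\operatorname{Tr}\rho\,\mathcal S[F]|\le(8n^{1/3}+3)^2\,\|F\|_\infty.\tag{26}
$$

Comparison with (25) shows that the third spatial dimension increases the maximal violation by an unbounded factor.

## VI. Quasi-Bell inequalities for entanglement

We have seen that a violation need not involve entanglement. Call a Quasi-Bell inequality *faithful* if $|\operatorname{Tr}\rho\,\mathcal S[F]|\le\|F\|_\infty$ for every separable $\rho$ and every choice of directions. Ordinary Bell inequalities are faithful. Let $V^{\rm f}(\rho)$ be the supremum of the violation over faithful inequalities with any number of observables.

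### A. Upper bound

The robustness of entanglement $r(\rho)$ is the least $r\ge0$ such that $\rho=(1+r)\rho_+-r\rho_-$ with $\rho_\pm$ separable states. It vanishes exactly on separable states. On two qubits it is at most $1$, with equality for the singlet [14]. Applying a faithful inequality to $\rho_\pm$ gives

$$
V^{\rm f}(\rho)\le1+2r(\rho).\tag{27}
$$

The convex hull of the separable states and their negatives is the unit ball of a norm on Hermitian operators, in which $\rho$ has norm $1+2r(\rho)$. By duality there is a Hermitian $H$ with

$$
\operatorname{Tr}\rho H=1+2r(\rho),\qquad\max_{\rho_s\text{ separable}}|\operatorname{Tr}\rho_sH|=1.\tag{28}
$$

The maximum is attained at a pure product state, whose Bloch vectors we call $\vec u_*,\vec v_*$. Our task is to approximate $H$ by a faithful expression with classical bound $1$.

### B. Classical functions for the Pauli matrices

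Fix $0<\epsilon\le\frac12$. We construct three odd functions $\vec\phi=(\phi_1,\phi_2,\phi_3)$ of Alice's values. Their quantizations have the form $\mathcal S[\phi_j]=\sum_k\Phi_{jk}\sigma_k$, and they will have three properties:

1. $\vec\phi=\vec u_*$ when all the classical values are $+1$.
2. $\|\Phi-I\|\le2\epsilon$ for one choice of directions.
3. $\|\Phi\|\le1$ for every choice of directions.

Give Alice $6M$ observables $a^\pm_{li}$, with $l=1,2,3$ and $0\le i<M$. Put

$$
d_{li}=\tfrac12(a^+_{li}-a^-_{li}),\qquad\chi=\frac1{6M}\sum_{l,i}(a^+_{li}+a^-_{li}).
$$

Let $\vec d_{li}$ and $\vec\chi$ be the same combinations of the directions. Let $A$ be the $3\times3$ matrix with rows $\vec A_l=\frac1M\sum_i\vec d_{li}$, and set $\nu^2=\frac1{3M}\sum_{l,i}|\vec d_{li}|^2\le1$. Convexity and the parallelogram law give

$$
\|A\|^2\le\operatorname{Tr}A^TA\le3\nu^2,\qquad|\vec\chi|^2\le1-\nu^2.\tag{29}
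$$

For a positive integer $L$, let $w(q)=[1-(q-1)^2/4]^L$. On $[0,3]$ this polynomial lies between $0$ and $1$, and it equals $1$ only at $q=1$. Expand $q\,w(q)=\sum_{k\ge1}w_kq^k$, and define

$$
f_j(\vec x)=\sum_{k\ge1}\frac{3w_k}{2k+3}\,x_j\,|\vec x|^{2k}.
$$

Obtain $\phi_j^0$ from $f_j$ by replacing each monomial $x_{l_1}\cdots x_{l_k}$ with $M^{-k}\sum d_{l_1i_1}\cdots d_{l_ki_k}$, where the sum runs over distinct $i_1,\dots,i_k$. Our functions are

$$
\vec\phi=(1-\epsilon)\,\vec\phi^{\,0}+\vec u_*\,\chi.\tag{30}
$$

When all the values are $+1$, we have $d_{li}=0$ and $\chi=1$. This is property 1.

Because the indices are distinct, each such sum is quantized as $M^{-k}\sum S(\vec d_{l_1i_1},\dots,\vec d_{l_ki_k})$. With unrestricted indices this would equal $S(\vec A_{l_1},\dots,\vec A_{l_k})$. The omitted terms have at least one pair of equal indices. Since $|\vec d_{li}|\le1$ and $\sum_i|\vec d_{li}||\vec d_{l'i}|\le3M\nu^2$, their total norm is at most $3\binom k2\nu^2/M$.

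Applying (3) to the unrestricted sums cancels the denominators $2k+3$, and leaves

$$
\Phi=(1-\epsilon)\,G(A)+\vec u_*\vec\chi^{\,T}+E,\qquad G(A)=3\int|A\omega|^2\,w(|A\omega|^2)\,(A\omega)\,\omega^Td\omega.\tag{31}
$$

Here $\|E\|\le C_L\nu^2/M$, with $C_L$ depending only on $L$. Once $L$ has been chosen, we take $M\ge2C_L/\epsilon$, so that $\|E\|\le\epsilon\nu^2/2$.

For the directions $\hat a^\pm_{li}=\pm\hat e_l$ along the coordinate axes, $A=I$, $\vec\chi=0$ and $G(A)=I$. This gives property 2.

For property 3, note that $\int|\vec x\cdot\omega||\vec y\cdot\omega|\,d\omega\le|\vec x||\vec y|/3$. It follows from (31) that

$$
\|G(A)\|\le\|A\|^3\min\Big\{1,\;3\int w(|A\omega|^2)\,d\omega\Big\}.\tag{32}
$$

Within the compact set of matrices with $\operatorname{Tr}A^TA\le3$, let $U$ be the relatively open subset on which

$$
(1-\epsilon)\|A\|^3+\sqrt{1-\tfrac13\operatorname{Tr}A^TA}<1-\frac\epsilon2.
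$$

It contains every orthogonal matrix. If $A\in U$, then (29), (31) and (32) give $\|\Phi\|\le1$ directly.

If $A\notin U$, then $A^TA\ne I$, so the set of $\omega$ with $|A\omega|=1$ has measure zero. The integral in (32) is continuous in $A$, and it decreases to zero as $L\to\infty$. By Dini's theorem the convergence is uniform on the compact complement of $U$. Choose $L$ so that $3\int w\,d\omega\le\frac1{24}$ there. Then $\|G(A)\|\le(\sqrt3\,\nu)^3/24\le\nu^2/4$, and

$$
\|\Phi\|\le\frac{\nu^2}4+\sqrt{1-\nu^2}+\frac{\nu^2}4\le1.
$$

This proves property 3.

### C. The inequality

Construct $\vec\phi'$ for Bob in the same way, using $\vec v_*$. Expand $H=\sum_{j,k=0}^3H_{jk}\,\sigma_j\otimes\sigma_k$ with $\sigma_0=I$, put $\phi_0=\phi'_0=1$, and define

$$
F(a,b)=\sum_{j,k=0}^3H_{jk}\,\phi_j(a)\,\phi'_k(b).\tag{33}
$$

Consider any directions and any product state, with Bloch vectors $\vec u,\vec v$. The expectation value of $\mathcal S[F]$ equals that of $H$ in the product state with Bloch vectors $\Phi\vec u,\Phi'\vec v$. By property 3 this is a valid state, so (28) bounds the value by $1$ in modulus. The bound extends to all separable states by convexity.

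Every classical value $F(a,b)$ is itself such an expectation value: take $\hat a_i=a_i\hat e_3$, $\hat b_i=b_i\hat e_3$ and both spins up. Hence $\|F\|_\infty\le1$, and property 1 gives equality. The inequality $|\langle F\rangle|\le1$ is therefore tight and faithful.

Finally, for the directions of property 2, $\mathcal S[F]\to H$ as $\epsilon\to0$. Together with (27), this gives our second main result. *For every two-qubit state,*

$$
\boxed{\;V^{\rm f}(\rho)=1+2r(\rho).\;}\tag{34}
$$

In particular, *a two-qubit state violates a faithful Quasi-Bell inequality if and only if it is entangled.* The singlet gives faithful violations arbitrarily close to $3$, and no state exceeds $3$.

## VII. Werner states

The Werner state $\rho(z)=z|\psi\rangle\langle\psi|+(1-z)I/4$, with $0\le z\le1$, has $R=-zI$. It is separable for $z\le\frac13$ [18]. By (7), the value of an odd expression in this state is $z$ times its singlet value.

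The construction of Sec. VI applies to $H=-\sum_{j=1}^3\sigma_j\otimes\sigma_j$, whose value in a product state is $-\vec u\cdot\vec v$. It produces the faithful inequality

$$
\big|\langle\vec\phi(a)\cdot\vec\phi'(b)\rangle\big|\le1,\tag{35}
$$

whose violation tends to $3z$ as $\epsilon\to0$. This inequality is also odd. The optimal factor $3$ and the threshold $\frac13$ are thus obtained with the same kind of terms as in Ref. [5]. Table I collects the results.

| Inequalities | Singlet violation | Violating Werner states |
|---|---|---|
| Ordinary correlation inequalities [3,4] | $K_G(3)<1.4453$ | $z>1/K_G(3)\approx0.692$ |
| Three observables [5] | $3/2$ | $z>2/3$ |
| Four observables, Eq. (17) | $137/81$ | $z>81/137\approx0.591$ |
| Faithful and odd, Eq. (35) | supremum $3$ | $z>1/3$ |
| Odd with $n$ observables, Eq. (23) | $(1+o(1))\,n\ln n/4\pi$ | $z>(4\pi+o(1))/(n\ln n)$ |

*Table I. Violations and the corresponding ranges of $z$. The last two rows are optimal within their classes.*

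Only the first row concerns Bell locality in the usual sense. The other rows exclude hidden variable models that must also reproduce the symmetrized products. They are therefore compatible with the known local models for entangled Werner states [3,4,18].

## VIII. Discussion

The value $\frac32$ belongs to one family of inequalities and does not limit symmetrization. It is exceeded with four observables per qubit, and the optimum over odd inequalities grows as $n\ln n/4\pi$. Each qubit contributes a factor of order $\sqrt n$ from the fluctuations of $Z$, and a further $\sqrt{\ln n}$ from directions nearly parallel or antiparallel to $\omega$.

This growth is a single-qubit effect. The quantity $V_n(\rho)$ is the largest total variation of the symmetrized joint quasiprobability, and to leading order it is the same for the singlet as for the maximally mixed state. Ordinary Bell violations are instead governed by the least total variation among all signed distributions with the observed marginals [19]. The violation of an unrestricted Quasi-Bell inequality is accordingly no evidence of nonlocality. Requiring faithfulness removes the single-qubit effect, and the remaining violation measures entanglement exactly, through (34).

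Gamel and Fleming pointed out that measuring a symmetrized operator presupposes quantum theory. The same reservation applies here, and none of our inequalities is a device-independent test. Faithfulness allows arbitrary directions, but it assumes spin observables on qubits and the rule (1).

Several finite questions remain open. We have not determined the exact optimum for a fixed $n\ge3$, or whether (17) is faithful. We have not estimated how many observables a faithful violation close to $3$ requires, nor shown that the exponent in (26) is sharp.

## Appendix: Estimates for random directions

We prove (14)–(16) in order. Implied constants depend only on $\mu$.

**The angle.** Given $\omega$, the vectors $a_i\hat a_i$ are independent unit vectors with mean $\Gamma\omega$. Hence $\mathbb E|\vec\eta-\omega|^2\le\|\Gamma^{-1}\|^2/m$. Since $\delta\le\frac\pi2|\tilde\omega-\omega|\le\pi|\vec\eta-\omega|$,

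$$
\mathbb E\,\delta^2=O(1/m).\tag{A1}
$$

By (9) and the Cauchy–Schwarz inequality,

$$
\mathbb E\big[|Z|\delta\big]\le\big(\mathbb EZ_1^2\;\mathbb E\delta^2\big)^{1/2}+\pi\,\mathbb E|Z_2|=O(\sqrt n),
$$

which is (14).

**The mean of $|Z|$.** For fixed $\omega$, $\Lambda$ is a sum of $n$ independent, identically distributed terms lying in $[0,\sqrt n]$. Because $\mu$ is smooth and even, $|\mu(\hat a)-\mu(\omega)|=O(\sqrt{1-|t|})$, where $t=\hat a\cdot\omega$. This bound is integrable against $1/(1-t^2)$. Using the integral in (9), the mean of $\Lambda$ is therefore

$$
\bar\Lambda(\omega)=\tfrac14\,\mu(\omega)\,n\ln n+O(n),
$$

uniformly in $\omega$. Its variance is at most $\sqrt n\,\bar\Lambda$. Since $|\sqrt\Lambda-\sqrt{\bar\Lambda}|\le|\Lambda-\bar\Lambda|/\sqrt{\bar\Lambda}$, the mean of $\sqrt\Lambda$ is within $n^{1/4}$ of $\sqrt{\bar\Lambda}$. The mean of $g_0(\omega)$ is thus $\beta_n\sqrt{\mu(\omega)}+O(\sqrt n)$. Averaging the first bound in (11) gives (15).

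**The estimate of $Z$.** From (4) and (13), $Z-T=D_1+D_2+D_3+D_4$, where

$$
\begin{aligned}
D_1&=\sum_{i<m}X_i,&D_2&=\sum_{i\ge m}\Big[\frac{t_i}{1-t_i^2}-c(t_i)\Big](a_i-t_i),\\
D_3&=\sum_{i\ge m}\big[c(t_i)-c(\tilde t_i)\big](a_i-t_i),\qquad&D_4&=\sum_{i\ge m}c(\tilde t_i)(\tilde t_i-t_i).
\end{aligned}
$$

Applying (11) to $m$ observables gives $\mathbb E|D_1|\le\beta_m+2\sqrt m=O(\sqrt{m\ln n})$.

A term of $D_2$ vanishes unless $|t_i|>1-\tau$, and its modulus is at most $|X_i|$. By (8), $\mathbb E|D_2|\le\sqrt n$.

For the last two sums, condition on $\omega$ and on the first $m$ directions and values. This fixes $\tilde\omega$, and the remaining pairs $(\hat a_i,a_i)$ are still independent. The terms of $D_3$ are centered, so its conditional second moment is at most

$$
n\,(\max\mu)\int\big[c(\hat a\cdot\omega)-c(\hat a\cdot\tilde\omega)\big]^2d\hat a\;\le\;n\,(\max\mu)\,\delta^2\int_0^1\Big(\frac{dc}{dt}\Big)^2(1-t^2)\,dt.\tag{A2}
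$$

To obtain this inequality, move from $\omega$ to $\tilde\omega$ along a great circle at unit speed. The inner product $t$ with $\hat a$ changes at a rate of at most $\sqrt{1-t^2}$, and Minkowski's integral inequality applies.

In the last integral of (A2), the region $1-t^2<\tau$ has length at most $\tau$ and integrand at most $1/\tau$. Elsewhere $1-t\ge\tau/2$, and the integrand is at most $4(1-t)^{-3}$. The integral is thus at most $1+8/\tau^2\le9n$. With (A1), this gives $\mathbb E|D_3|=O(n/\sqrt m)$.

For $D_4$, resolving $\omega$ along and perpendicular to $\tilde\omega$ gives

$$
|\tilde t_i-t_i|\le\delta\sqrt{1-\tilde t_i^{\,2}}+\delta^2/2.
$$

Also, $|c(t)|$ is bounded both by $(1-t^2)^{-1}$ and by $[\tau(1-t^2)]^{-1/2}$. Each term of $D_4$ therefore has modulus at most

$$
\Big(\delta+\frac{\delta^2}{2\sqrt\tau}\Big)\big(1-\tilde t_i^{\,2}\big)^{-1/2}.
$$

The last factor has conditional mean at most $\frac\pi2\max\mu$. By (A1), $\mathbb E|D_4|=O(n/\sqrt m+n^{5/4}/m)$.

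With $m=\lceil n/\sqrt{\ln n}\,\rceil$, all four contributions are $O(\sqrt n\,(\ln n)^{1/4})$. This proves (16).
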